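\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.56cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newenvironment{claim}{\smallskip\noindent{\em Claim.}\ }{\smallskip}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim:}}{\hfill$\triangle$\medskip}
\DeclareMathOperator{\bx}{box}
\newcommand{\R}{\mathbb{R}}

\title{Corners and 4-Cycles in Box Arrangements and the Boxicity of Projective-Planar and Toroidal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many dimensions are needed to represent a graph on a surface as an intersection graph of axis-aligned boxes.
For planar graphs the answer is three, by a theorem of Thomassen.
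First, we determine the answer for the projective plane: every projective-planar graph has boxicity at most $4$, and this is best possible.
Secondly, we prove that every toroidal graph has boxicity at most $5$, and at most $4$ if it has no non-contractible triangle.
This lowers both of Esperet's bounds for the torus by one.
The main tool parallels a property of rectangle contact arrangements and works in all dimensions: the interior of a $4$-cycle can be exchanged for a single vertex.
\end{abstract}

\section{Introduction}

The \emph{boxicity} $\bx(G)$ of a graph $G$ is the least $d$ such that $G$ is the intersection graph of axis-aligned boxes in $\R^d$~\cite{Rob69}.
The largest boxicity of a planar graph is $3$~\cite{Tho86}.
We are interested in the corresponding number for other surfaces.
Esperet and Joret~\cite{EJ13} proved that it is finite and asked whether their bounds are best possible.
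To our knowledge its value has not been determined for any surface but the sphere.
We make two contributions.

The first concerns the projective plane, where we show that the value is exactly $4$.
The best published upper bounds we know are $8$ in general~\cite{EJ13}, and $6$ when all non-contractible cycles are long~\cite{Esp17}.

The second concerns the torus.
Here the upper bound $7$ of~\cite{EJ13} was improved by Esperet~\cite{Esp17} to $6$, and to $5$ for graphs without non-contractible triangles.
We improve these to $5$ and $4$.
Since $K_{2,2,2,2}$ is toroidal and has boxicity $4$~\cite{EJ13}, the value for the torus is $4$ or $5$.
We do not decide which.

Our main tool has a parallel in the description of rectangle contact arrangements by Klawitter, N\"ollenburg and Ueckerdt~\cite{KNU15}.
They give every hole of an arrangement a vertex of its own, turn the corners of the rectangles into outgoing edges, and prove that exactly $\ell-4$ edges point into a cycle of length $\ell$.
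For $\ell=4$ there are none, so the region inside a $4$-cycle is a rectangle and looks from outside just like a single vertex.
We show that a similar exchange between a vertex and the interior of a $4$-cycle works for box representations in every dimension.
It allows us to assume that each contractible $4$-cycle encloses at most one vertex.
Under this assumption there is a shortest non-contractible cycle whose adjacencies to all other vertices fit into two dimensions, and the rest of the graph fits into two more.
For $\ell=3$ the count is negative, and triangles indeed need a further direction.
We find it among the dimensions that are already in use.

\paragraph{Related Work.}
Esperet and Joret~\cite{EJ13} bound the boxicity by $5g+3$ on a surface of genus $g$.
The order of growth was later found to be $\Theta(\sqrt{g\log g})$ by Esperet~\cite{Esp16} and by Scott and Wood~\cite{SW20}, but these results give nothing new for small $g$.
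Closest to our work is~\cite{Esp17}, from which we take the plan of deleting a non-contractible cycle $C$ and representing the remainder by rectangles.
There, two further dimensions represent $C$ with its neighbors, and a fifth separates $C$ from the other vertices and accommodates the separating triangles.
We do without the fifth.
The observation that a vertex sees only three consecutive vertices of a shortest non-contractible cycle is from~\cite{EJ13}, and inserting planar graphs into empty corners is Thomassen's method~\cite{Tho86}.
Rectangle arrangements drawn on the torus itself are studied in~\cite{BKK25}.

\section{Preliminaries}

Graphs are finite and simple.
A \emph{box} is a product of closed intervals, which we allow to be unbounded since they can be truncated afterwards.
A \emph{representation} of $G$ assigns to each vertex $v$ a box $B_v$ such that two boxes meet exactly when their vertices are adjacent.
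Pairwise intersecting boxes have a common point; we call this the \emph{Helly property}.
Boxicity does not increase when passing to an induced subgraph.

Throughout, $\Sigma$ is the projective plane or the torus; see~\cite{MT01} for background.
A contractible cycle bounds exactly one disk in $\Sigma$, and \emph{encloses} the vertices in its interior.
Deleting a non-contractible cycle leaves a disk or an annulus, and hence a planar graph.
Every graph in $\Sigma$ is an induced subgraph of a triangulation of $\Sigma$~\cite{EJ13}.
On the torus, if the graph has no non-contractible triangle, then the triangulation can be chosen to have none; see~\cite[Lemma~3.4]{Tho93} and~\cite{Esp17}.

We use three results on plane graphs.
The last two are stated as in~\cite[Section~2]{Esp17}.

\begin{known}[\cite{KK85,Ung53}]\label{thm:dual}
Let $H$ be a plane graph with a $4$-cycle as outer face, triangular inner faces, at least one inner vertex and no separating triangle.
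Then a square can be dissected into rectangles, one for each inner vertex and no four through a point, such that the following holds.
Two rectangles meet exactly when their vertices are adjacent, and the rectangles meeting the $i$-th side of the square are those of the neighbors of the $i$-th outer vertex.
\end{known}

\begin{known}[\cite{Tho86}]\label{thm:2d}
A plane graph in which every triangle bounds a face, and which is not a triangulation, has boxicity at most $2$.
\end{known}

\begin{known}[\cite{Tho86}]\label{thm:3d}
Every plane triangulation has a representation in $\R^3$ in which the outer vertices are the half-spaces $\{x\le0\}$, $\{y\le 0\}$, $\{z\le0\}$ and all other boxes lie in $[0,1]^3$.
\end{known}

Given a representation, a point $p$ is a \emph{corner} for a vertex set $S$ if some cube centered at $p$ has two properties.
It meets only the boxes of $S$, and within the cube these agree with half-spaces whose boundaries pass through $p$ and are perpendicular to pairwise different axes.
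Using Thm.~\ref{thm:3d} on three axes, and one short common interval on each other axis, we get the following.

\begin{observation}\label{obs:fill}
If $p$ is a corner for a triangle, then any plane triangulation with this outer triangle can be added to the representation, with all new boxes arbitrarily close to $p$.
\end{observation}

\section{Statement of Results}

\subsection{Graphs without non-contractible triangles}

The following theorem is proved in Sec.~\ref{sec:wide}.

\begin{theorem}\label{thm:wide}
Every triangulation of the projective plane or the torus without non-contractible triangles has boxicity at most $4$.
Consequently, so does every graph embedded in the torus without non-contractible triangles.
\end{theorem}

\subsection{Arbitrary projective-planar and toroidal graphs}

A non-contractible triangle calls for a different construction, which is given in Sec.~\ref{sec:narrow}.
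Together with Thm.~\ref{thm:wide} it yields our two main results.

\begin{theorem}\label{thm:pp}
The maximum boxicity of a projective-planar graph is $4$.
\end{theorem}

\begin{theorem}\label{thm:torus}
Every toroidal graph has boxicity at most $5$.
\end{theorem}

The lower bound in Thm.~\ref{thm:pp} is a standard kind of nerve argument, which we include here.

\begin{proposition}\label{pro:lower}
The graph of the barycentric subdivision of any triangulation of the projective plane has boxicity at least $4$.
\end{proposition}

\begin{proof}
The cliques of this graph are exactly the simplices of the subdivision.
Suppose that it has a representation by bounded boxes in $\R^3$, and let $U$ be their union.
By the Helly property, the nerve of the boxes is the subdivision.
By the nerve theorem~\cite{Bj95}, $U$ is homotopy equivalent to the projective plane, so $H^2(U;\mathbb Z)=\mathbb Z/2$.
But $U$ is a compact polyhedron, and Alexander duality~\cite{Hat02} identifies this group with the free group $\tilde H_0(S^3\setminus U;\mathbb Z)$.
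\end{proof}

\section{Filling Triangles and 4-Cycles -- Proof of Theorem~\ref{thm:wide}}
\label{sec:wide}

Call a triangulation of $\Sigma$ \emph{flag} if every triangle bounds a face.
A flag triangulation contains no $K_4$, since four faces on four vertices would form a sphere.
Call it \emph{reduced} if, in addition, every contractible $4$-cycle encloses at most one vertex.
The proof has three steps:
\begin{itemize}
\item It suffices to represent flag triangulations. (Lemma~\ref{lem:corner})
\item It suffices to represent reduced triangulations. (Lemma~\ref{lem:wheel})
\item Reduced triangulations have boxicity at most $4$. (Lemmas~\ref{lem:cycle} and~\ref{lem:ring})
\end{itemize}

\subsection{From triangulations to flag triangulations.}

If all triangles of a triangulation are contractible, then deleting all vertices enclosed by triangles leaves a flag triangulation.
By Obs.~\ref{obs:fill}, the next lemma lets us put these vertices back at no cost.

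\begin{lemma}\label{lem:corner}
If a flag triangulation has a representation in $\R^d$ with $d\ge3$, then it has one with a corner for every face.
\end{lemma}

\begin{proof}
Take bounded boxes and enlarge them slightly, without changing the graph, so that on each axis all endpoints are distinct.
Let $uvt$ be a face and $B=B_u\cap B_v\cap B_t$.
No fourth box meets $B$, as there is no $K_4$.
Each facet of $B$ lies on the boundary of exactly one of the three boxes, and we say that the corresponding vertex \emph{owns} it.
It suffices to find facets on three different axes that are owned by $u$, $v$ and $t$, respectively, because a point on exactly these three facets is a corner.
We verify Hall's condition.

Suppose that $u$ owns no facet, so that $B=B_v\cap B_t$.
By the Helly property, the third vertex of the other face at $vt$ has a box meeting $B$, a contradiction.
So each of the three vertices owns a facet.

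Suppose next that $u$ and $v$ own facets only on one axis, the $x$-axis.
Then $B=B_t\cap\{\alpha\le x\le\beta\}$, where, say, $v$ owns the facet at $\alpha$ and $u$ owns the one at $\beta$.
The neighbors of $t$ other than $u,v$ form a path $q_1,\dots,q_m$, with $q_1$ adjacent to $u$ and $q_m$ adjacent to $v$.
Each box $B_{q_i}\cap B_t$ avoids $B$, and thus lies in $\{x<\alpha\}$ or in $\{x>\beta\}$.
By the Helly property, consecutive ones meet, the first meets $B_u\subseteq\{x\le\beta\}$, and the last meets $B_v\subseteq\{x\ge\alpha\}$.
So the first lies in $\{x<\alpha\}$ and the last in $\{x>\beta\}$, which is impossible.

Finally, the three vertices together own facets on all $d\ge3$ axes.
\end{proof}

\subsection{From flag triangulations to reduced triangulations.}

Let $G$ be flag and let $Q=v_1v_2v_3v_4$ be a contractible cycle enclosing at least two vertices.
Then $Q$ has no chord.
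Indeed, a chord would form two faces with $Q$, and these would either fill the disk of $Q$ or close it up to a sphere.
Let $G'$ arise from $G$ by replacing the enclosed vertices with one vertex $s$ adjacent to $v_1,\dots,v_4$.
Then $G'$ is a smaller flag triangulation, and repeating this step ends in a reduced one.

\begin{lemma}\label{lem:wheel}
We have $\bx(G)\le\bx(G')$.
\end{lemma}

\begin{proof}
Take a representation of $G'$.
On some axis, say $x$, the interval of $v_1$ ends at $\alpha$ and that of $v_3$ starts at $\alpha'>\alpha$, after possibly reflecting the axis.
The $x$-intervals of $v_2$, $v_4$ and $s$ meet both, so they contain $[\alpha,\alpha']$.
Hence $v_2$ and $v_4$ are separated on another axis, say $y$.
Their gap $[\beta,\beta']$ is likewise contained in the $y$-intervals of $v_1$, $v_3$ and $s$.

Apply Thm.~\ref{thm:dual} to $Q$ and its interior in $G$.
Place the dissection in $[\alpha,\alpha']\times[\beta,\beta']$, with the side of each $v_i$ facing the box of $v_i$.
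On all other axes give the enclosed vertices the interval of $s$.
The new boxes lie in $B_s$, so they meet no old box except those of $s,v_1,\dots,v_4$.
A new box meets $B_{v_i}$ exactly when its rectangle touches the side of $v_i$.
Deleting $B_s$ gives a representation of $G$.
\end{proof}

\subsection{From reduced triangulations to boxes.}

Let $G$ be reduced.
Among its shortest non-contractible cycles choose one, $C$, with the most vertices of degree $4$ in $G$.
Its length $k$ is at least $4$.
It is induced, since a chord would give a shorter non-contractible cycle.

\begin{lemma}\label{lem:cycle}
If $k\ge5$ and $u\notin V(C)$, then the neighbors of $u$ on $C$, if there are any, form a subpath of $C$ with at most three vertices.
\end{lemma}

\begin{proof}
Assume that $u$ has at least two neighbors on $C$.
They cut $C$ into arcs, and each arc forms a cycle with $u$.
One of these cycles is non-contractible, because $C$ is.
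Its arc has length at least $k-2$, so all neighbors lie among three consecutive vertices $c^-,c,c^+$.

It remains to exclude that $u$ is adjacent to $c^-$ and $c^+$ but not to $c$.
In that case $uc^-cc^+$ is an induced $4$-cycle, and it is contractible as $k\ge5$.
So it encloses exactly one vertex $s$, which has degree $4$.
As $C$ is induced, $s\notin V(C)$.
Replacing $c$ by $s$ gives a cycle of length $k$ homotopic to $C$.
By the choice of $C$, the vertex $c$ also has degree $4$.
Its neighbors are $c^-,s,c^+$ and some $q\ne u$, in this cyclic order.
Now the six faces at $s$ and $c$ form a disk bounded by the $4$-cycle $uc^-qc^+$.
This cycle encloses two vertices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ring}
Every reduced triangulation $G$ has boxicity at most $4$.
\end{lemma}

\begin{proof}
The graph $G-V(C)$ is embedded in a disk or an annulus, and each of its triangles bounds a face of $G$.
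None of its components is a triangulation with four or more vertices, since the faces of such a component would be faces of $G$ forming a sphere.
By Thm.~\ref{thm:2d}, applied to the components, $G-V(C)$ has a representation in the $(x,y)$-plane.
Give every vertex of $C$ the whole $(x,y)$-plane.

It remains to find rectangles in a second plane that realize exactly the edges with an end on $C$, while all vertices outside $C$ meet pairwise.
Write $C=c_1\dots c_m\,a\,b$ with $m=k-2\ge 2$, and set
\begin{align*}
c_1&\mapsto[-1,2]\times[m,m+1], &
c_i&\mapsto[i,i+1]\times[m-i+1,m-i+2]\quad(1<i<m),\\
c_m&\mapsto[m,m+1]\times[-1,2], &
a&\mapsto[-1,m+1]\times\{-1\},\qquad b\mapsto\{-1\}\times[-1,m+1].
\end{align*}
These rectangles represent $C$.

Let $u\notin V(C)$.
Its neighbors among $c_1,\dots,c_m$ are consecutive.
This is trivial for $k=4$ and follows from Lemma~\ref{lem:cycle} otherwise.
If they are $c_i,\dots,c_j$, give $u$ the rectangle $[0,j]\times[0,m-i+1]$, which meets $c_h$ exactly for $i\le h\le j$.
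If there are none, give $u$ the point $(0,0)$.
Then extend the first interval of $u$ down to $-1$ if $u$ is adjacent to $b$, and the second if $u$ is adjacent to $a$.
The result contains the origin and meets exactly the rectangles of the neighbors of $u$ on $C$.
The products of the rectangles from the two planes represent $G$.
\end{proof}

Lemmas~\ref{lem:ring}, \ref{lem:wheel} and~\ref{lem:corner}, applied in this order, prove Thm.~\ref{thm:wide}.

\section{Apex Vertices and Large Cliques -- Proof of Theorems~\ref{thm:pp} and~\ref{thm:torus}}
\label{sec:narrow}

In this section let $d=4$ if $\Sigma$ is the projective plane and $d=5$ if $\Sigma$ is the torus, and put $r=d-2$.
A non-contractible triangle provides $r$ pairwise adjacent vertices whose deletion leaves a planar graph.
Giving each of them an axis of its own would cost $r+3$ dimensions.
We save one by letting the planar graph share these axes.

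\subsection{Planar graphs with apex vertices.}

We use coordinates $x,y,z_1,\dots,z_r$ and call the projection of a box to the $(x,y)$-plane its \emph{footprint}.
Given vertex sets $N_1,\dots,N_r$, a triangle is \emph{full} if all its vertices lie in every $N_j$.

\begin{lemma}\label{lem:apex}
Let $H$ be a plane graph with an edge $u_0v_0$ on its outer face, and let $N_1,\dots,N_r\subseteq V(H)$ all contain $u_0$ and $v_0$.
Suppose that no full triangle encloses a vertex of $N_1\cup\dots\cup N_r$.
Then $H$ has a representation in $\R^{d}$ such that
\begin{enumerate}
\item[(i)] $B_{u_0}=\{x\le0\}$, $B_{v_0}=\{y\le0\}$, and all other boxes lie in $[-1,1]^d$, and
\item[(ii)] for each $j$, a box meets $\{z_j\ge1\}$ if and only if its vertex is in $N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $H$ to a plane triangulation with outer triangle $u_0v_0t_0$, using new vertices that lie in no $N_j$ and only edges incident to new vertices.
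This preserves the hypothesis, and the new vertices are deleted at the end.
Represent $u_0$ and $v_0$ as in (i), and $t_0$ by $\{z_1\le0,\ z_j\le\frac12\text{ for }j\ge2\}$.
We add the other boxes recursively.
We maintain (ii), and on each axis $z_j$ we keep the upper endpoints below $1$ distinct.

A \emph{slot} for a triangle $uvt$ is a corner $p=(x_0,y_0,\ell_1,\dots,\ell_r)$ for it, with all $\ell_j<1$, such that
\begin{itemize}
\item the facets of $u$ and $v$ at $p$ are perpendicular to the axes $x$ and $y$,
\item for some $i$ the $z_i$-interval of $t$ has upper endpoint $\ell_i$, and
\item no other box meets the \emph{column} $\{(x_0,y_0)\}\times\prod_j[\ell_j,1]$.
\end{itemize}
We call $t$ the \emph{floor}; note that $t\notin N_i$.
The origin is a slot for the outer triangle, so the following claim implies the lemma.

\begin{claim}
If a triangle has a slot, then the vertices it encloses can be added within an arbitrarily small neighborhood of the column, with $z_j\le 1$ for all $j$.
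\end{claim}

\begin{claimproof}
We use induction on the number of enclosed vertices, which we may assume to be positive.
By symmetry, $B_u$ lies to the left of $p$ and $B_v$ lies below $p$ in the $(x,y)$-plane.
Let $H_0$ consist of $uvt$ and the vertices inside it that are enclosed by no smaller triangle.
Subdivide the edge $vt$ by a temporary vertex $t'$, and join $t'$ to the third vertex of the inner face at $vt$.
Thm.~\ref{thm:dual} gives a dissection of a tiny square with lower left corner $(x_0,y_0)$, whose left, bottom, right and top sides belong to $u,v,t',t$.
Enlarge its rectangles by distinct, much smaller amounts, and take them as the footprints of the inner vertices of $H_0$.

Let $\varepsilon>0$ be small.
The $z_j$-interval of an inner vertex $q$ starts in $(\ell_j,\ell_j+\varepsilon)$, except that its $z_i$-interval starts slightly below $\ell_i$ if $q$ is adjacent to $t$.
It ends at $1$ if $q\in N_j$, and in $(\ell_j+\varepsilon,\ell_j+2\varepsilon)$ otherwise.
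All endpoints other than $1$ are chosen distinct.
This represents $H_0$: adjacency to $t$ is decided on the axis $z_i$, and all other adjacencies are decided by the footprints.

Let $f$ be an inner face of $H_0$, and let $q\in f$, with $q=t$ if $t\in f$.
We need a point $\pi(f,q)$ of the plane with the following properties.
The footprints of the two vertices of $f-q$ have perpendicular sides through it, it is interior to the footprint of $q$, and it lies in no further footprint except that of $t$.
To find it, look at the junction of the dissection that corresponds to $f$.

First let $t\notin f$.
The three footprints meet in a small rectangle.
If the junction is T-shaped, then one side of this rectangle comes from the footprint along the bar of the T.
The two neighboring sides come from the other two footprints, one each, and the last side again comes from one of these two.
If the junction is the lower left corner of the square, then $u$ and $v$ supply two consecutive sides and the third vertex supplies the rest.
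In both cases any two of the three vertices supply two consecutive sides, and we take their common point.
Now let $t\in f$.
Then the other two vertices meet at the top or right side of the square, and after the enlargement two of their sides cross there.

We now describe a slot or a corner for $f$ over such a point.
All coordinates $z_h$ that are not mentioned equal $\ell_h+\varepsilon$.

\smallskip
\textit{Case 1 -- $t\in f$:}
The point over $\pi(f,t)$ with $z_i=\ell_i$ is a slot with floor $t$.

\smallskip
\textit{Case 2 -- $t\notin f$ and $f$ is not full:}
Choose $j$ with $f\not\subseteq N_j$.
Let $q\in f$ have the lowest upper endpoint on the axis $z_j$.
This endpoint lies strictly between $\ell_j+\varepsilon$ and $1$.
The point over $\pi(f,q)$ with this $z_j$-coordinate is a slot with floor $q$.
Its column avoids $B_t$, since $z_i>\ell_i$ there.

\smallskip
\textit{Case 3 -- $f$ is full:}
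Then $t\notin f$.
As $r\ge2$, there is some $j\ne i$.
Let $q\in f$ have the highest lower endpoint on the axis $z_j$.
Then $q$ is an inner vertex of $H_0$, so this endpoint exceeds $\ell_j$.
The point over $\pi(f,q)$ with this $z_j$-coordinate is a corner for $f$.
It avoids $B_t$, since $z_i=\ell_i+\varepsilon$.

\smallskip
In the first two cases we fill $f$ by induction.
In the third case the vertices enclosed by $f$ lie in no $N_j$, and we fill $f$ by Obs.~\ref{obs:fill}.
Different faces use different points of the plane, so the fillings do not meet each other.
\end{claimproof}
\end{proof}

An \emph{apex set} of a graph in $\Sigma$ is a set of $r$ vertices of a non-contractible triangle.

\begin{lemma}\label{lem:apexset}
Let $A$ be an apex set of a graph $G$ in $\Sigma$.
If every triangle of $G-A$ that forms a clique together with $A$ is contractible, then $\bx(G)\le d$.
\end{lemma}

\begin{proof}
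Cut $\Sigma$ along a non-contractible triangle $T\supseteq A$.
On the torus this embeds $G-A$ in an annulus, which we place in the plane.
In the projective plane we obtain a disk with two copies of the vertex of $T-A$ on its boundary.
Identifying them outside the disk gives a plane embedding of $G-A$.

Consider a contractible triangle of $G-A$.
It encloses no vertex of $T$, as otherwise $T$ would lie in its closed disk.
So it encloses the same vertices in the plane as in $\Sigma$, and none of them has a neighbor in $A$.

Let $A=\{a_1,\dots,a_r\}$.
Add a separate edge $u_0v_0$ in the outer face, and let $N_j$ consist of $u_0$, $v_0$ and the neighbors of $a_j$ outside $A$.
By assumption all full triangles are contractible, so Lemma~\ref{lem:apex} applies.
Delete $u_0,v_0$ and represent each $a_j$ by $\{z_j\ge1\}$.
\end{proof}

\subsection{Large cliques.}

The hypothesis of Lemma~\ref{lem:apexset} can only fail if $G$ contains $K_{d+1}$.
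This graph is non-planar, so all its faces in $\Sigma$ are disks.
By Euler's formula, $K_5$ has $6$ faces of total length $20$ in the projective plane, and $K_6$ has $9$ faces of total length $30$ on the torus.
In both cases every face has length at most $d+1$, and at most three faces are not triangles.
The graph $K_{d+2}$ triangulates $\Sigma$.

Every face of these graphs has a boundary edge whose two ends occur only once on its boundary walk.
Indeed, a vertex can repeat only at opposite positions of a walk of length $6$ on the torus.
If two consecutive vertices did so, then an edge would be traversed twice in the same direction, which is impossible on an orientable surface.

\begin{lemma}\label{lem:clique}
Let $K$ be a complete subgraph of a graph $G$ in $\Sigma$.
Suppose that $K$ has $d+2$ vertices, or that it has $d+1$ vertices and none of its faces is incident to all of them.
Then $\bx(G)\le d$.
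\end{lemma}

\begin{proof}
Split $V(K)$ into $d$ parts.
There is one pair $\{p_1,q_1\}$, a second pair $\{p_2,q_2\}$ if $K$ has $d+2$ vertices, and the remaining parts, at least two, are \emph{singles}.
Each part gets an axis.
On the axis of a pair, $p_h$ has the interval $[-2,1]$ and $q_h$ has $[-1,2]$.
On the axis of a single $s$, the vertex $s$ has $[-1,1]$, $p_1$ has $[-3,2]$ and $p_2$ has $[-2,3]$.
All other intervals are $[-3,3]$.
These boxes contain the origin, so they represent $K$.

Let $S$ be the vertex set of a face of $K$.
By assumption $|S|\le d$.
Moreover, $S$ contains at most one of the pairs, and if it contains one, then it misses a single.
We define a point as follows.
\begin{itemize}
\item On the axis of $\{p_h,q_h\}$ take $\frac52$, $-2$, $2$ or $-1$, according as $S$ contains neither vertex, only $p_h$, only $q_h$, or both.
\item On the axis of a single in $S$ take $1$ or $-1$, and on the axis of a single not in $S$ take $\frac32$.
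\item If $S\supseteq\{p_h,q_h\}$, change the coordinate of one single not in $S$ to $2$ if $h=1$, and to $-2$ if $h=2$.
\end{itemize}
Each vertex outside $S$ is avoided on its own axis.
Each vertex of $S$ has exactly one facet through the point, and these facets belong to different axes.
So the point is a corner for $S$.

Different faces can be given different corners.
Indeed, two faces with the same set $S$ are not triangles, so there are at most three of them.
In that case $S$ contains at least two singles, and the choice of signs gives four corners.

Fix a face, and let $u_0v_0$ be a boundary edge whose ends occur once.
Let $H$ be the plane graph formed by this edge, the vertices inside the face, and their edges to each other and to $u_0,v_0$.
Let $a_1,\dots,a_{|S|-2}$ be the other vertices of $S$.
Let $N_j$ consist of $u_0,v_0$ and, if $a_j$ exists, its neighbors inside the face.
No triangle of $H$ encloses $u_0$, $v_0$ or a neighbor of some $a_j$, so Lemma~\ref{lem:apex} applies.
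After reflecting, permuting and rescaling the axes, a small cube at the corner contains $[-1,1]^d$.
Within it, $u_0$, $v_0$ and $a_j$ appear as $\{x\le0\}$, $\{y\le0\}$ and $\{z_j\ge1\}$.
We insert the representation of $H$ there.
Doing so for all faces represents $G$.
\end{proof}

\subsection{Completing the proof.}

\begin{proof}[Proof of Theorems~\ref{thm:pp} and~\ref{thm:torus}]
By Prop.~\ref{pro:lower} it remains to show that $\bx(G)\le d$ for every triangulation $G$ of $\Sigma$.
By Thm.~\ref{thm:wide} we may assume that $G$ has a non-contractible triangle, and hence an apex set.
By Lemma~\ref{lem:apexset} we may assume that $G$ contains a copy $K$ of $K_{d+1}$.
By Lemma~\ref{lem:clique} we may assume that $G$ contains no $K_{d+2}$, and that some face $\Phi$ of $K$ is incident to all vertices of $K$.
Then $\Phi$ is bounded by a cycle of length $d+1$, and all other faces of $K$ are triangles.

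\begin{claim}
Some vertex $v$ of $K$ lies in no other copy of $K_{d+1}$.
\end{claim}

\begin{claimproof}
Two vertices inside one face of $K$ have at most two common neighbors on its boundary.
Otherwise an extra vertex placed outside this disk would complete a plane $K_{3,3}$.

Let $K'\ne K$ be another copy.
The vertices of $K'-K$ lie in one face of $K$.
If there are at least two of them, then $K'$ has at most two vertices on the boundary of this face and is therefore planar, which is absurd.
So $K'-K$ is a single vertex $w$.
It has $d\ge4$ neighbors in $K$ and thus lies in $\Phi$.
Two such vertices would have at least $d-1\ge3$ common neighbors in $K$, so $w$ does not depend on $K'$.
As there is no $K_{d+2}$, some $v\in V(K)$ is not adjacent to $w$, and this vertex is as claimed.
If there is no other copy, any vertex will do.
\end{claimproof}

A triangle of $K$ that does not bound a face of $K$ is non-contractible.
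For otherwise its disk would contain a further vertex of $K$, and hence all of $K$.
We now find an apex set $A\subseteq V(K)$ with $v\in A$ such that $K-A$ bounds a face of $K$.

\medskip
\textit{Case 1 -- $\Sigma$ is the projective plane:}
Of the five triangular faces of $K$, only three contain $v$.
Let $A$ be the complement in $V(K)$ of one of the other two.
The edge $A$ lies in three triangles of $K$, of which at most two bound faces.
So $A$ is an apex set.

\medskip
\textit{Case 2 -- $\Sigma$ is the torus:}
Joining a new vertex in $\Phi$ to all of $K$ gives an embedding of $K_7$, which is unique up to relabeling~\cite{Neg83}.
Its vertices are the elements of $\mathbb Z_7$, and its faces are the triples $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$.
Translations and multiplication by $3$ preserve the faces, so we may assume that the new vertex is $0$ and that $v=1$.
Take $A=\{1,4,6\}$.
This triple has no two consecutive elements, so it is not a face and hence is an apex set.
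Its complement $\{2,3,5\}$ is a face.

\medskip
In both cases $K$ is the only copy of $K_{d+1}$ that contains $A$, and the triangle $K-A$ is contractible.
Lemma~\ref{lem:apexset} gives $\bx(G)\le d$.
\end{proof}

\section{Conclusions}

We have shown that the interior of a $4$-cycle can be exchanged for a single vertex in a box representation of any dimension, and that filling the faces of a flag triangulation costs nothing from dimension three on.
With these tools we determined the maximum boxicity of projective-planar graphs and narrowed the range for toroidal graphs to two values.
Esperet and Joret~\cite{EJ13} proved that the adjacency poset of $G$ has dimension at most $2\bx(G)+\chi(G)+4$.
So this dimension is at most $18$ for projective-planar graphs and at most $21$ for toroidal graphs.

The main question left open is whether some toroidal graph has boxicity $5$.
By Thm.~\ref{thm:wide}, every embedding of such a graph in the torus has a non-contractible triangle.
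We also do not know whether a toroidal graph without non-contractible triangles can have boxicity $4$.

\end{document}
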